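\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\BR}{\mathbb{B}^{\mathrm{R}}}
\newcommand{\Breg}{\mathbb{B}^{\mathrm{reg}}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\del}{\partial}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator*{\Res}{Res}

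\begin{document}

\title{A direct proof of superconformal topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aghaei, Kramer, Orantin and Osuga solve the loop equations of a simple super spectral curve by a double recursion, and they deduce the existence of a solution from the theory of partial super Airy structures. We give a short, self-contained proof which works with the multidifferentials themselves. It produces a closed recursion formula, valid for arbitrary holomorphic blobs and without the assumption that the curve is simple. Their theorems on Airy structures follow from the same computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a direct proof of the main theorem on \emph{superconformal topological recursion} \cite{AKOO25}: the super loop equations have a solution, the solution is fixed by its holomorphic parts, and a residue formula computes it recursively. We take the definitions from \cite{AKOO25}, and we use no result from there or elsewhere without proof.

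\subsection{Motivation and background}

Topological recursion \cite{EO07} solves a system of local regularity conditions on multidifferentials $\omega_{g,n}$, the \emph{abstract loop equations} \cite{BEO15}. A general solution depends on its purely holomorphic parts, called \emph{blobs} \cite{BS17}. The equations single out one variable, whereas the $\omega_{g,n}$ have to be symmetric, so existence is the delicate point. The usual remedy is to encode the equations in an \emph{Airy structure} \cite{KS18} and to expand its partition function. Recent treatments of general blobs on ordinary curves are \cite{ABDKS25,BBD26}.

Super Airy structures were introduced in \cite{BCHORS20} and related to super loop equations over $\C$ in \cite{BO21}. Aghaei, Kramer, Orantin and Osuga \cite{AKOO25} formulated the theory on super Riemann surfaces over a base with odd parameters, where $\omega_{0,1}$ can have poles with nilpotent coefficients. Their argument has four stages.
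\begin{itemize}
\item Super Virasoro operators are conjugated by a dilaton shift and a change of polarisation, and are shown to generate a partial Airy ideal in a completed Rees Weyl algebra.
\item An extension of the existence theorem for Airy structures \cite{KS18,BCHORS20,BCJ22} supplies a partition function.
\item The constraints on this function are converted into loop equations, by a computation for which the reader is referred to \cite{BO21,BKS23}.
\item For \emph{simple} curves, the loop equations are solved by a recursion in $2g-2+n$ and in the degree of an auxiliary parameter $\gamma$.
\end{itemize}
We know of no other proof over such a base.

\subsection{Main results}

We construct the solution and the formula for it in a single induction. The precise statement is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:intro1}
On every super spectral curve, and for every choice of blobs, the super loop equations have exactly one symmetric solution. It is given by the closed formula \eqref{eq:closed}, which is recursive in $2g-2+n$ alone.
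\end{theorem}

This includes the non-simple curves, whose uniform treatment is left open in \cite[Remark~6.7]{AKOO25}. For simple curves we recover the residue formula of \cite[Theorem~6.5]{AKOO25}, now without the hypothesis that a solution exists (Theorem~\ref{thm:STR}).

\begin{theorem}\label{thm:intro2}
On a simple super spectral curve rescaled by $\gamma$, the solution is polynomial in $\gamma$ and is computed by superconformal topological recursion.
\end{theorem}

The proof rests on three observations.
\begin{enumerate}
\item The linear and quadratic loop equations together say that one form is holomorphic. The unknown correlator enters this form through an operator $1-N$, where $N$ has nilpotent coefficients. Inverting the linearised equation does not preserve holomorphy, as noted in \cite[Section~6.2]{AKOO25}. We invert $1-PN$ instead, where $P$ takes principal parts. The inverse is a finite geometric series.
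\item Symmetric multidifferentials form an algebra, and \emph{every} family of correlators, solution or not, defines a free field on this algebra. The loop equations say that certain linear and quadratic modes of the field annihilate $1$. This gives the compatibility of the equations in different variables.
\item A telescoping sum solves compatible equations in all variables at once. The solution is symmetric because it is unique.
\end{enumerate}
Thus Theorems~\ref{thm:intro1} and~\ref{thm:intro2} need no Airy ideal, conjugation, polarised basis or partition function, and nothing has to be translated back into geometry. The zero modes, the correction to $\omega_{0,2}$ and the case of several punctures require no separate argument. For completeness we also derive the algebraic results \cite[Theorems~4.10 and~5.9, Corollary~6.6]{AKOO25}; see Theorem~\ref{thm:Airy}.

\begin{theorem}
The super Virasoro constraints of \cite{AKOO25} generate a partial super Airy ideal. Its partition functions are the generating functions of the solutions whose blobs consist of zero modes.
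\end{theorem}

Several ideas are borrowed. Reading a compatibility condition from the lowest order of a commutator is due to Kontsevich and Soibelman \cite{KS18}; see also the proof of \cite[Theorem~2.12]{BBD26}. The free field view of loop equations and the loop insertion operator come from matrix models, cf.\ \cite{KO10}. The brackets in Lemma~\ref{lem:brackets} are the standard super Virasoro relations, used in this context in \cite{BCHORS20,BO21,HH26}. The splitting into principal and holomorphic parts is from \cite{BS17}, and the factor $2-\theta\del_\theta$ below is from \cite{AKOO25}.

\subsection{Outline}

Section~\ref{sec:loop} states the loop equations and merges them into one. Section~\ref{sec:current} proves the compatibility condition, and Section~\ref{sec:STR} solves the equations. The last two sections are not needed for this: Section~\ref{sec:Airy} treats Airy structures, and Section~\ref{sec:example} checks the formula on the super Airy curve.

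\subsubsection*{Notation}
\begin{itemize}
\item The base ring $R$ is a supercommutative $\C$-algebra whose nilradical $\nil$ satisfies $\nil^\ell=0$ for some $\ell$. This covers the finitely generated free algebras of \cite{AKOO25}, and it passes from $R$ to $R[\gamma]$. All odd elements lie in $\nil$.
\item The symbols $\theta$ and $[d\theta]$ are odd. Factors in different variables are reordered by the Koszul sign rule, and brackets are supercommutators.
\item We write $\bz=(z\,|\,\theta)$, $[n]=\{1,\dots,n\}$ and $\bz_I=(\bz_i)_{i\in I}$. If $A$ is an even operator on forms, $A_j$ is its action in the variable $\bz_j$. Operators in different variables commute.
\end{itemize}

\section{Super loop equations}\label{sec:loop}

\subsection{Differential forms}

Let $\Sigma$ be a disjoint union of $r$ formal super discs over $R$. Each has coordinates $(z\,|\,\theta)$, a Ramond puncture $p_a=\{z=0\}$, and the superconformal structure generated by $D=\del_\theta+\theta z\del_z$. The simply ramified cover and its deck transformation are
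\[
(x\,|\,\phi)=(z^2\,|\,\sqrt2\,z\theta),\qquad \sigma(z\,|\,\theta)=(-z\,|\,-\theta).
\]
In other words, we use the coordinates $z=\sqrt x$ and $\theta=\phi/\sqrt{2x}$, in which \cite{AKOO25} states the loop equations. With $D_\phi=\del_\phi+\phi\del_x$ we have
\[
[d\phi]=\sqrt2\,z[d\theta],\qquad [dx]=[d\phi]\phi,\qquad D=\sqrt2\,zD_\phi,\qquad \phi D_\phi=\theta\del_\theta .
\]
We usually omit the label $a$ of the disc.

A \emph{form} is given on each disc by
\[
\omega=[d\theta]\big(\theta u(z)+\chi(z)\big),\qquad u,\chi\in R(\!(z)\!),
\]
where the \emph{residue}, that is, the constant term of $u$, vanishes. Equivalently, it is a series in the monomials
\[
\xi_k=[d\theta]\theta z^k=[dz]z^{k-1}\quad(k\ne0),\qquad \eta_k=[d\theta]z^k .
\]
An \emph{$n$-differential} is a series in products of such monomials in $\bz_1,\dots,\bz_n$, with coefficients in $R$ written on the right and with exponents bounded below. It is \emph{holomorphic} in a variable if that variable has no negative exponent. It is \emph{symmetric} if it is invariant under permutations of the variables.

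We put $\omega^\pm=\frac12(\omega\pm\sigma^*\omega)$. The part $\omega^-$ consists of the $\xi_k$ with $k$ odd and the $\eta_k$ with $k$ even. On a multidifferential, one sign refers to the first variable and two signs to the first two.

The standard bidifferential vanishes between different discs, and on a single disc it is
\begin{equation}\label{eq:BR}
\begin{split}
\BR(\bz,\bz')&=-[d\theta][d\theta']\Big(\frac{\theta\theta'zz'}{(z-z')^2}+\frac{z+z'}{2(z-z')}\Big)\\
&=\tfrac12\eta_0(\bz)\eta_0(\bz')+\sum_{k>0}\big(k\,\xi_k(\bz)\xi_{-k}(\bz')+\eta_k(\bz)\eta_{-k}(\bz')\big).
\end{split}
\end{equation}
Whenever we expand it, the first argument is the small one.

For $\Omega=[d\theta][d\theta']h(\bz,\bz')$, with both points on one disc, the \emph{twisted super quadratic Casimir operator} and an untwisted companion are
\[
\mc C^\sigma(\Omega)=\tfrac12[d\theta]^3\big((Dh)(\bz,\sigma\bz)-(Dh)(\sigma\bz,\bz)\big),\qquad Q(\Omega)=-(Dh)(\bz,\bz).
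\]
Here $D$ acts on the first argument. For even forms $\omega_i=[d\theta](\theta u_i+\chi_i)$ this gives
\begin{equation}\label{eq:Q}
Q\big(\omega_1(\bz)\omega_2(\bz')\big)=u_1\chi_2+\theta(u_1u_2+z\chi_1'\chi_2).
\end{equation}

\subsection{Super spectral curves}

\begin{definition}\label{def:curve}
A \emph{super spectral curve} consists of $\Sigma$ and the following data.
\begin{enumerate}
\item A bidifferential $\B$ such that $\B-\BR$ is even, symmetric and holomorphic.
\item An even form $\omega_{0,1}$ such that $\omega_{0,1}^+$ is holomorphic. Write $\omega_{0,1}^-=[d\theta](\theta Y+\Lambda)$. On each disc, the least exponent $s$ whose coefficient in $Y$ is invertible must be $1$ or $3$, and
$\mc C^\sigma\big(\omega_{0,1}(\bz)\omega_{0,1}(\bz')\big)=[d\theta]^3O(z^s)$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{family} on this curve consists of $\omega_{0,1}$ and of \emph{correlators} $\omega_{g,n}$, for the other integers $g\ge0$ and $n\ge1$, such that each
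\[
\hat\omega_{g,n}\coloneqq\omega_{g,n}-\delta_{g,0}\delta_{n,2}\,\B
\]
is an even symmetric $n$-differential. Put
\[
\Omega_{g,n}(\bz,\bz';\bz_{[n]})=\omega_{g-1,n+2}(\bz,\bz',\bz_{[n]})+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=[n]}}\omega_{g_1,|I|+1}(\bz,\bz_I)\,\omega_{g_2,|J|+1}(\bz',\bz_J).
\]
The \emph{super loop equations}, linear and quadratic, require on each disc and for all $g,n\geq0$ that
\begin{equation}\label{eq:loop}
\omega^+_{g,n+1}(\bz,\bz_{[n]})\ \text{ is holomorphic in }\bz,\qquad
\mc E_{g,n}\coloneqq\mc C^\sigma(\Omega_{g,n})=[d\theta]^3O(z^s).
\end{equation}
We call $2g+n$ the \emph{level} of these equations and of $\omega_{g,n+1}$.
\end{definition}

Both expressions in \eqref{eq:loop} are $\sigma$-invariant. Hence the conditions are the same as the conditions $[d\phi]O(1)$ and $[d\phi]^3O(x^{(s-3)/2})$ of \cite[Theorem~5.9]{AKOO25}. At level $0$ they hold by Definition~\ref{def:curve}.

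\subsection{Regularised projection}

Let $\tilde\eta_{a,0}(\bz')$ be twice the coefficient of $\eta_{a,0}(\bz)$ in $\B(\bz,\bz')$. A symmetric $2$-differential has no term $\eta_{a,0}(\bz)\eta_{a,0}(\bz')$, so $\eta_{a,0}$ has coefficient $1$ in the holomorphic form $\tilde\eta_{a,0}$. For $\bz$ on the disc $a$, subtracting $\frac12\tilde\eta_{a,0}(\bz)\tilde\eta_{a,0}(\bz')$ from $\B$ therefore leaves
\begin{equation}\label{eq:Breg}
\Breg(\bz,\bz')=\sum_{k>0}\big(k\,\xi_{a,k}(\bz)\tilde\xi_{a,-k}(\bz')+\eta_{a,k}(\bz)\tilde\eta_{a,-k}(\bz')\big),
\end{equation}
where $\tilde\xi_{a,-k}-\xi_{a,-k}$ and $\tilde\eta_{a,-k}-\eta_{a,-k}$ are holomorphic. Define
\begin{equation}\label{eq:P}
(P\omega)(\bz')=\sum_a\Res_{z=p_a}\Big(\int_{p_a}^{\bz}\Breg(\cdot,\bz')\Big)\omega(\bz),\qquad H=1-P .
\end{equation}
The primitives of $k\xi_k$ and $\eta_k$ are $z^k$ and $\theta z^k$. So $P$ kills holomorphic forms, and for $k>0$ it sends $\xi_{a,-k}$ and $\eta_{a,-k}$ to $\tilde\xi_{a,-k}$ and $\tilde\eta_{a,-k}$. Thus $P$ is an even projection whose kernel consists of the holomorphic forms. We use nothing else about it, so any other forms with the same principal parts and parities may be taken in \eqref{eq:Breg}.

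The \emph{blobs} of a family are $\psi_{g,n}=H_1\cdots H_n\,\hat\omega_{g,n}$.

\subsection{The defect of a family}

Let $\Omega^\circ_{g,n}=\Omega_{g,n}-\delta_{g,1}\delta_{n,0}\BR$, which has no pole at $z=z'$, and put
\[
W_{g,n}=Q\big((\Omega^\circ_{g,n})^{--}\big)+\tfrac12\theta\,\delta_{g,1}\delta_{n,0}.
\]

\begin{lemma}\label{lem:reduce}
If the correlators in $\Omega_{g,n}$ satisfy the linear loop equations, then
\[
\mc E_{g,n}=-[d\theta]^3\big(W_{g,n}+O(z^3)\big).
\]
\end{lemma}

\begin{proof}
For $\BR$ we have $Dh=(\theta-\theta')zz'/(z-z')^2$, so $\mc C^\sigma(\BR)=-\frac12[d\theta]^3\theta$. Since $\sigma$ reverses the signs of $D$ and $[d\theta]$, the rest contributes
\[
\mc C^\sigma(\Omega^\circ)=[d\theta]^3\big(Q((\Omega^\circ)^{++})-Q((\Omega^\circ)^{--})\big).
\]
By hypothesis $(\Omega^\circ)^{++}=[d\theta][d\theta']zz'f$, with $f$ a power series in $x,\phi,x',\phi'$. Symmetry gives $f(\bz,\bz)=0$. Hence $Q((\Omega^\circ)^{++})=-\sqrt2\,z^3(D_\phi f)(\bz,\bz)=O(z^3)$.
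\end{proof}

In particular
\begin{equation}\label{eq:W00}
W_{0,0}=Y\Lambda+\theta(Y^2+z\Lambda'\Lambda)=O(z^s).
\end{equation}
Over the reduced ring $R/\nil$ this says $Y^2=O(z^s)$. As $Y$ has only odd exponents and $s\in\{1,3\}$, it follows that $Y=O(z^s)$ modulo $\nil$. So we can fix on each disc a series with even coefficients
\[
\rho\in z^sR[[z^2]]^\times,\qquad \rho\equiv Y \pmod{\nil},
\]
for instance by deleting from $Y$ the terms of degree less than $s$.

\begin{definition}
The \emph{defects} of a family are
\begin{equation}\label{eq:X}
X_{g,n}(\bz;\bz_{[n]})=\omega^+_{g,n+1}(\bz,\bz_{[n]})+\frac{[d\theta]}{2\rho}(2-\theta\del_\theta)W_{g,n}.
\end{equation}
For a form $\omega$ with $\omega^-=[d\theta](\theta u+\chi)$, we set
\begin{equation}\label{eq:N}
N\omega=\Big(1-\frac Y\rho\Big)\omega^--\frac{[d\theta]}{\rho}\Big(\Lambda u+\frac{\theta z}{2}(\Lambda'\chi-\Lambda\chi')\Big).
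\end{equation}
\end{definition}

We also call the first variable of a defect $\bz_0$. In this variable $X_{g,n}$ has a pole of finite order, and its Laurent coefficients are symmetric $n$-differentials. Hence $P_0X_{g,n}$ is an $(n+1)$-differential.

\begin{lemma}\label{lem:defect}
A family solves the super loop equations if and only if $P_0X_{g,n}=0$ for all $g,n$. For $2g+n>0$,
\begin{equation}\label{eq:linear}
X_{g,n}=(1-N_0)\,\omega_{g,n+1}+\big(\text{terms in correlators of levels }1,\dots,2g+n-1\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, the $\theta$-free part of $W_{g,n}$ has odd exponents and the coefficient of $\theta$ has even exponents. So the second summand of \eqref{eq:X} is an anti-invariant form, and it is holomorphic exactly when $W_{g,n}=O(z^s)$. The first summand is invariant. Thus $X_{g,n}$ is holomorphic exactly when both summands are, and the first claim follows from Lemma~\ref{lem:reduce} because $s\le3$.

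For an even form $\omega$ with $\omega^-=[d\theta](\theta u+\chi)$, equation \eqref{eq:Q} gives
\begin{equation}\label{eq:polarised}
Q\big(\omega_{0,1}^-(\bz)\omega^-(\bz')+\omega^-(\bz)\omega_{0,1}^-(\bz')\big)=Y\chi+\Lambda u+\theta\big(2Yu+z\Lambda'\chi-z\Lambda\chi'\big).
\end{equation}
Applying $\frac{[d\theta]}{2\rho}(2-\theta\del_\theta)$ and adding $\omega^+$ gives $(1-N)\omega$. With $\omega=\omega_{g,n+1}$ this is \eqref{eq:linear}.
\end{proof}

\section{The current of a family}\label{sec:current}

Throughout this section we fix an arbitrary family. It need not solve the loop equations.

\subsection{A free field on multidifferentials}

Let $\mc S=\bigoplus_{n\ge0}\mc S_n$, where $\mc S_n$ consists of the symmetric $n$-differentials and $\mc S_0=R$. This is a supercommutative algebra under
\[
(f_1f_2)(\bz_{[n]})=\sum_{I\sqcup J=[n]}f_1(\bz_I)f_2(\bz_J).
\]
The \emph{insertion operator} $\delta(\bz)f=f(\bz,\cdot)$ is an even derivation of $\mc S$ with values in forms in $\bz$. By symmetry $[\delta(\bz),\delta(\bz')]=0$. We collect the family into
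\[
w(\bz)=\sum_{g,n\ge0}\hbar^{2g+n}\,\omega_{g,n+1}(\bz,\cdot),
\]
whose Laurent coefficients lie in $\mc S[[\hbar]]$. We define $\Omega^\circ(\bz,\bz')$ and $X(\bz)$ from the $\Omega^\circ_{g,n}$ and $X_{g,n}$ with the same weights. These series act on $\mc S[[\hbar]]$ by multiplication.

\begin{definition}
The \emph{current} of the family and its \emph{modes} on a given disc are
\[
\mc J(\bz)=w(\bz)+\hbar\,\delta(\bz)=[d\theta]\sum_{k\in\Z}(\theta J_k+\Gamma_k)z^{-k},\qquad J_0=0.
\]
\end{definition}

In $[\mc J(\bz),\mc J(\bz')]=\hbar\big(\delta(\bz)(w(\bz'))-\delta(\bz')(w(\bz))\big)$ every symmetric term cancels. Only the difference $\hbar^2\big(\BR(\bz',\bz)-\BR(\bz,\bz')\big)$ of the two expansions \eqref{eq:BR} remains. So modes on different discs supercommute, and on one disc
\begin{equation}\label{eq:HC}
[J_k,J_l]=\hbar^2k\,\delta_{k+l,0},\qquad[\Gamma_k,\Gamma_l]=\hbar^2\delta_{k+l,0},\qquad[J_k,\Gamma_l]=0 .
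\end{equation}

Define $\no{\mc J(\bz)\mc J(\bz')}=\mc J(\bz)\mc J(\bz')-\hbar^2\BR(\bz',\bz)$. In modes, this subtracts $\hbar^2k\varepsilon_k$ from $J_kJ_{-k}$ and $\hbar^2\varepsilon_k$ from $\Gamma_k\Gamma_{-k}$, where $\varepsilon_k=1,\frac12,0$ for $k>0$, $k=0$, $k<0$. The Leibniz rule gives
\begin{equation}\label{eq:JJ}
\no{\mc J(\bz)\mc J(\bz')}=\Omega^\circ(\bz,\bz')+\hbar\big(w(\bz)\delta(\bz')+w(\bz')\delta(\bz)\big)+\hbar^2\delta(\bz)\delta(\bz').
\end{equation}
Indeed, $\hbar\,\delta(\bz)(w(\bz'))$ and $w(\bz)w(\bz')$ generate the two terms of $\Omega_{g,n}$. The right side is symmetric, so modes supercommute inside a normal ordered product.

\subsection{Super Virasoro constraints}

By \eqref{eq:Q},
\[
Q\big(\no{\mc J^-(\bz)\mc J^-(\bz')}\big)+\tfrac12\hbar^2\theta=\sum_{m\text{ odd}}G_mz^{-m}+2\theta\sum_{m\text{ even}}L_mz^{-m},
\]
where
\begin{equation}\label{eq:GL}
G_m=\sum_{k\text{ odd}}J_k\Gamma_{m-k},\qquad
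L_m=\frac12\sum_{k\text{ odd}}\no{J_kJ_{m-k}}-\frac12\sum_{l\text{ even}}l\,\no{\Gamma_l\Gamma_{m-l}}+\frac{\hbar^2}4\delta_{m,0}.
\end{equation}
Pole orders are finite at each order in $\hbar$. Hence, for each $f\in\mc S[[\hbar]]$, the elements $J_kf$ and $\Gamma_kf$ tend to $0$ in the $\hbar$-adic topology as $k\to+\infty$. The sums \eqref{eq:GL} therefore converge on every $f$, their brackets can be computed termwise, and $G_mf,L_mf\to0$ as $m\to+\infty$.

We call the following operators, on all discs, the \emph{constraints}:
\[
J_{2j},\ \Gamma_{2j-1}\quad(j\ge1),\qquad\qquad G_m,\ L_m\quad(m>-s).
\]

\begin{lemma}\label{lem:brackets}
The bracket of two constraints is $\hbar^2$ times a complex multiple of a constraint.
\end{lemma}

\begin{proof}
The $J_{2j}$ and $\Gamma_{2j-1}$ with $j\geq1$ supercommute with all constraints, and it suffices to consider one disc. For $k$ odd and $l$ even, \eqref{eq:HC} gives
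\begin{align*}
[G_m,J_k]&=-\hbar^2k\,\Gamma_{m+k},&[G_m,\Gamma_l]&=\hbar^2J_{m+l},\\
[L_m,J_k]&=-\hbar^2k\,J_{m+k},&[L_m,\Gamma_l]&=-\hbar^2\big(l+\tfrac m2\big)\Gamma_{m+l}.
\end{align*}
Let $m,n\ge-2$. Applying these rules to the sum defining $G_n$, we find
\[
[L_m,G_n]=\hbar^2\big(\tfrac m2-n\big)G_{m+n},\qquad
[G_m,G_n]=\hbar^2\sum_{k\text{ odd}}\big(J_kJ_{m+n-k}-k\,\Gamma_{m+k}\Gamma_{n-k}\big).
\]
Normal ordering changes the last sum only if $m+n=0$. In that case we may take $(m,n)=(1,-1)$, and the sum exceeds its normal ordered version by $\hbar^2\sum_{k\text{ odd}}k(\varepsilon_k-\varepsilon_{k+1})=\hbar^2/2$. Moreover $\sum_{l\text{ even}}\no{\Gamma_l\Gamma_{m+n-l}}=0$ by antisymmetry. Substituting $l=m+k$, we obtain $[G_m,G_n]=2\hbar^2L_{m+n}$.

For even $m>n\geq-2$, the Jacobi identity applied to $2\hbar^2L_n=[G_{-1},G_{n+1}]$ now gives
\[
2[L_m,L_n]=\big(\tfrac m2+1\big)[G_{m-1},G_{n+1}]+\big(\tfrac m2-n-1\big)[G_{-1},G_{m+n+1}]=2\hbar^2(m-n)L_{m+n}.
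\]
Finally, $m,n>-s$ implies $m+n>-s$, except for $[L_{-2},L_{-2}]$ and $[L_{-2},G_{-1}]$ when $s=3$. Both of these vanish.
\end{proof}

\subsection{Compatibility}

\begin{proposition}\label{prop:compatible}
Let $d\geq1$, and suppose that $P_0X_{g,n}=0$ whenever $2g+n<d$. If $2g+n=d$ and $n\ge1$, then
$P_1(1-N_1)P_0X_{g,n}(\bz_0;\bz_1,\dots,\bz_n)$
is symmetric in $\bz_0$ and $\bz_1$.
\end{proposition}

\begin{proof}
Substitute the current for the correlators in \eqref{eq:X}:
\begin{equation}\label{eq:Xhat}
\mc X(\bz)=\mc J^+(\bz)+\frac{[d\theta]}\rho\Big(\sum_{m\text{ odd}}G_mz^{-m}+\theta\sum_{m\text{ even}}L_mz^{-m}\Big).
\end{equation}
Since $w=\omega_{0,1}+O(\hbar)$, equations \eqref{eq:JJ} and \eqref{eq:polarised} give
\begin{equation}\label{eq:expand}
\mc X(\bz)1=X(\bz),\qquad \mc X(\bz)=X(\bz)+\hbar(1-N)\delta(\bz)+O(\hbar^2).
\end{equation}
By hypothesis $PX(\bz)=\hbar^de(\bz)+O(\hbar^{d+1})$ for some $e$. Thus $\mc X(\bz)1$ is holomorphic modulo $\hbar^d$. Taking its invariant part, and $\rho$ times its anti-invariant part, we see that $K1=O(\hbar^d)$ for every constraint $K$. By Lemma~\ref{lem:brackets}, $[K,K']1=O(\hbar^{d+2})$ for any two constraints.

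Every mode in \eqref{eq:Xhat} that is not a constraint multiplies a holomorphic form. So $\mc K(\bz)\coloneqq P\mc X(\bz)$ is a convergent sum of constraints with forms as coefficients, and therefore
\[
[\mc K(\bz_1),\mc K(\bz_0)]1=O(\hbar^{d+2}).
\]
On the other hand, \eqref{eq:expand} gives
\[
\mc K(\bz_1)\mc K(\bz_0)1=PX(\bz_1)\,PX(\bz_0)+\hbar^{d+1}P_1(1-N_1)\,\delta(\bz_1)e(\bz_0)+O(\hbar^{d+2}).
\]
The first term is symmetric in $\bz_0$ and $\bz_1$ because $\mc S$ is supercommutative. Hence so is the second. Its component in $\mc S_{n-1}$ is the expression in the statement.
\end{proof}

\section{Super topological recursion}\label{sec:STR}

\subsection{A closed recursion formula}

The coefficients of $N$ lie in $\nil$, so $(PN)^\ell=0$. We define
\[
U=(1-PN)^{-1}=\sum_{k=0}^{\ell-1}(PN)^k,\qquad\Theta=UH .
\]
From $HP=0$ we get $HU=H$. Together with $P(1-N)=(1-PN)-H$, this gives
\begin{equation}\label{eq:Theta}
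\Theta^2=\Theta,\qquad\Theta UP=0,\qquad UP(1-N)=1-\Theta .
\end{equation}
Let $X^{\mathrm{low}}_{g,n}$ be the defect $X_{g,n}$ computed with $\hat\omega_{g,n+1}$ replaced by $0$. It depends only on the curve and on correlators of lower level.

\begin{theorem}\label{thm:main}
Fix a super spectral curve and even, symmetric, holomorphic $n$-differentials $\psi_{g,n}$ for all $(g,n)\neq(0,1)$. There is exactly one family with these blobs that solves the super loop equations. It is given recursively by
\begin{equation}\label{eq:closed}
\begin{split}
\hat\omega_{g,n+1}(\bz_0,\dots,\bz_n)&=U_0\cdots U_n\,\psi_{g,n+1}+\sum_{j=0}^n\Theta_0\cdots\Theta_{j-1}\,S_j,\\
S_j&=-U_jP_j\,X^{\mathrm{low}}_{g,n}\big(\bz_j;\bz_{\{0,\dots,n\}\setminus\{j\}}\big).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:defect} we have to solve the equations $P_0X_{g,n}=0$. The one of level $0$ holds. Let $d\ge1$, suppose that all levels below $d$ have been solved, and let $2g+n=d$.

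By \eqref{eq:linear}, the equation for $\hat\omega=\hat\omega_{g,n+1}$ is $P_0(1-N_0)\hat\omega=-P_0X^{\mathrm{low}}_{g,n}$. Apply the invertible operator $U_0$ to it, and $U_0\cdots U_n$ to the blob condition. By \eqref{eq:Theta}, a symmetric $\hat\omega$ satisfies both conditions if and only if
\begin{equation}\label{eq:system}
(1-\Theta_j)\,\hat\omega=S_j\quad(0\le j\le n),\qquad\Theta_0\cdots\Theta_n\,\hat\omega=U_0\cdots U_n\,\psi_{g,n+1}.
\end{equation}
The telescoping identity
\begin{equation}\label{eq:telescope}
1=\Theta_0\cdots\Theta_n+\sum_{j=0}^n\Theta_0\cdots\Theta_{j-1}(1-\Theta_j)
\end{equation}
shows that any solution of \eqref{eq:system}, symmetric or not, is given by \eqref{eq:closed}.

Conversely, define the even differential $\hat\omega$ by \eqref{eq:closed}. Apply Proposition~\ref{prop:compatible} to the family in which all $\hat\omega$ of level at least $d$ are zero. After acting with $U_iU_j$, it says
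\[
(1-\Theta_i)S_j=(1-\Theta_j)S_i\qquad\text{for all }i,j.
\]
We also have $\Theta_iS_i=0$ by \eqref{eq:Theta}. The first term of \eqref{eq:closed} equals $\Theta_0\cdots\Theta_n\psi_{g,n+1}$, so it is fixed by every $\Theta_i$. These two facts give the last equation of \eqref{eq:system}. The others follow from \eqref{eq:telescope}:
\[
(1-\Theta_i)\hat\omega=\sum_{j}\Theta_0\cdots\Theta_{j-1}(1-\Theta_j)S_i=(1-\Theta_0\cdots\Theta_n)S_i=S_i .
\]
So \eqref{eq:system} has exactly one solution. The system is invariant under permutations of the variables, and therefore this solution is symmetric.
\end{proof}

\begin{remark}
Suppose that the discs are the formal neighbourhoods of the Ramond punctures of a compact curve, and that $\B$ and the blobs are global. Then the forms $\tilde\xi_{a,-k}$ and $\tilde\eta_{a,-k}$ are global. Each of $P$, $U-1$ and $\Theta-1$ multiplies these forms by combinations of finitely many Laurent coefficients of its argument. By \eqref{eq:closed} and induction, all $\hat\omega_{g,n}$ are global, with poles only at the Ramond punctures. Thus the theorem also covers compact super spectral curves.
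\end{remark}

\subsection{Simple super spectral curves}

Following \cite{AKOO25}, write $\Delta\omega=2\omega^-$ and
\[
\Delta\omega_{0,1}=[dx]\Delta y+[d\phi]\Delta\lambda,\qquad\Delta\tilde y=\Delta y+\frac{(\del_x\Delta\lambda)\Delta\lambda}{2\Delta y}.
\]
The curve is \emph{simple} if, on every disc, $\Delta\tilde y$ is $z^{s-2}$ times an invertible power series. We have $Y=z^2\Delta y$ and $\Lambda=z\Delta\lambda/\sqrt2$. So simplicity means precisely that
\[
\rho=z^2\Delta\tilde y=Y+\frac{z\Lambda'\Lambda}{2Y}
\]
is an allowed choice of $\rho$. We make this choice, for which $[d\phi]^2\Delta\tilde y=2\rho\,[d\theta]^2$.

Now rescale $\Delta\lambda$ by an even parameter $\gamma$, keeping $\Delta\tilde y$ and $\B$ fixed. Since $\Lambda^2=0$, this replaces $\Lambda$ and $Y$ by
\[
\gamma\Lambda\qquad\text{and}\qquad\rho-\gamma^2\frac{z\Lambda'\Lambda}{2\rho}.
\]
Then $W_{0,0}$ becomes $\gamma\rho\Lambda+\theta\rho^2$, which is $O(z^s)$ because it is so at $\gamma=1$. We thus have a super spectral curve over $R[\gamma]$. By \eqref{eq:N}, its operator $N$ has the shape
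\begin{equation}\label{eq:Ngamma}
N=\gamma N^{(1)}+\gamma^2N^{(2)},\qquad N^{(k)}\text{ with coefficients in }\nil^k .
\end{equation}

\begin{theorem}\label{thm:STR}
On a simple super spectral curve rescaled by $\gamma$, and for any blobs $\psi_{g,n}$ over $R$, the super loop equations have a unique solution. It is polynomial in $\gamma$, and at $\gamma=1$ it is the solution on the original curve. It satisfies $\hat\omega_{g,n+1}=H_0\hat\omega_{g,n+1}+P_0\hat\omega_{g,n+1}$, with
\begin{align}
H_0\hat\omega_{g,n+1}&=\psi_{g,n+1}+\sum_{\substack{I\sqcup J=[n]\\J\ne\emptyset}}H_0\prod_{i\in I}H_i\prod_{j\in J}P_j\ \hat\omega_{g,n+1},\label{eq:Hrec}\\
P_0\hat\omega_{g,n+1}&=\sum_a\Res_{z=p_a}\Big(\int_{p_a}^{\bz}\Breg(\cdot,\bz_0)\Big)\frac{\mathrm{Rec}_{g,n+1}(\bz;\bz_{[n]})}{[d\phi]^2\Delta\tilde y},\label{eq:Prec}\\
\mathrm{Rec}_{g,n+1}&=(2-\phi D_\phi)\,\mc E_{g,n}+\tfrac12[d\phi]^2\Delta\tilde y\;\Delta\omega_{g,n+1},\notag
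\end{align}
where $\phi D_\phi$ acts on the coefficient of $[d\phi]^3$. These formulae determine the solution by recursion in $2g+n$ and in the degree in $\gamma$, starting from $[\gamma^0]\omega_{0,2}=\B+\psi_{0,2}$.
\end{theorem}

The initial condition reads $[\gamma^0]\omega_{0,2}=\B$, as in \cite{AKOO25}, once $\psi_{0,2}$ is absorbed into $\B$.

\begin{proof}
Existence and uniqueness are Theorem~\ref{thm:main} over $R[\gamma]$. The parameter enters \eqref{eq:closed} only through $N$. By \eqref{eq:Ngamma}, the $\hat\omega_{g,n}$ are polynomials in $\gamma$ of degree less than $\ell$, and we may set $\gamma=1$. Equation \eqref{eq:Hrec} is the expansion of $H_0\prod_{j\in[n]}(H_j+P_j)$.

By Lemma~\ref{lem:reduce} and \eqref{eq:linear}, we have modulo forms holomorphic in $\bz$
\[
\frac{\mathrm{Rec}_{g,n+1}}{2\rho[d\theta]^2}\equiv\omega^-_{g,n+1}-\frac{[d\theta]}{2\rho}(2-\theta\del_\theta)W_{g,n}=\omega_{g,n+1}-X_{g,n}=N_0\,\omega_{g,n+1}+(\text{lower levels}).
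\]
Since $P_0X_{g,n}=0$ and $P_0\B=0$, the third expression gives \eqref{eq:Prec}. As $\gamma$ divides $N$, the fourth shows that the coefficient of $\gamma^k$ on the right of \eqref{eq:Prec} depends only on lower levels and on the $[\gamma^{k'}]\omega_{g,n+1}$ with $k'<k$. These data therefore determine $[\gamma^k]P_0\hat\omega_{g,n+1}$. By symmetry they determine every $[\gamma^k]P_j\hat\omega_{g,n+1}$, and then \eqref{eq:Hrec} gives $[\gamma^k]H_0\hat\omega_{g,n+1}$. At level $1$ there are no lower level terms, so $[\gamma^0]\hat\omega_{0,2}=\psi_{0,2}$.
\end{proof}

\section{Partial super Airy structures}\label{sec:Airy}

It remains to relate the solution to the algebraic side of \cite{AKOO25}. We do this by restricting the current to a polynomial subalgebra of $\mc S$.

\subsection{The operators}

Write \eqref{eq:BR} as $\BR(\bz,\bz')=\sum_ie^i(\bz)e_i(\bz')$. The index $i$ is \emph{polar} if $e_i$ is $\xi_{a,-k}$ or $\eta_{a,-k}$ with $k>0$, and it is a \emph{zero mode} if $e_i=\eta_{a,0}$. Let $\mc A=R[q^i]$, where $q^i$ has the parity of $e_i$. The Heisenberg and Clifford operators of \cite{AKOO25} are the modes of $\hbar\sum_i(e^iq^i+e_i\del_i)$.

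There, they are conjugated twice. The dilaton shift adds to this field a form $\omega_{0,1}$ as in Definition~\ref{def:curve}(2). The change of polarisation is the exponential of $\hbar^{-2}$ times an even quadratic expression in the modes of non-negative index, without products of two zero modes. By \eqref{eq:HC}, conjugation by it fixes the positive modes, adds positive modes to the zero modes, and adds non-negative modes to the negative ones. The conjugated field therefore has the shape
\begin{equation}\label{eq:J0}
\mc J_0(\bz)=\omega_{0,1}(\bz)+\hbar\sum_i\big(\zeta^i(\bz)q^i+\zeta_i(\bz)\del_i\big).
\end{equation}
For polar $i$, we have $\zeta^i=e^i$, and $\zeta_i-e_i$ is holomorphic. For a zero mode $i$, we have $\zeta^i=\frac12\zeta_i$, and $\zeta_i-e_i$ has only positive exponents.

Put $\B(\bz,\bz')=\sum_i\zeta^i(\bz)\zeta_i(\bz')$. Then $\B-\BR$ is holomorphic. It is also symmetric, because conjugation does not change the commutator
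$[\mc J_0(\bz),\mc J_0(\bz')]=\hbar^2(\B(\bz',\bz)-\B(\bz,\bz'))$.
This defines the \emph{associated super spectral curve}. We use the polar $\zeta_i$ in \eqref{eq:Breg}, so that $P$ projects onto their span.

The $\zeta_i$ are triangular with respect to the monomials. Hence $q^i\mapsto\zeta_i$ identifies $\mc A$ with the subalgebra of $\mc S$ of symmetric tensors in the $\zeta_i$, and on it $\delta(\bz)=\sum_i\zeta_i(\bz)\del_i$. So $\mc J_0$ is the restriction to $\mc A[[\hbar]]$ of the current of the family with all $\hat\omega_{g,n}=0$.

Let $\mc W$ be the completed Rees Weyl algebra of $\mc A$. Its elements are series in $\hbar$ whose $n$-th coefficient is a differential operator of total degree at most $n$ in the $q^i$ and $\del_i$, with polynomial coefficients and possibly infinitely many terms. A collection in $\mc W$ is \emph{bounded} if each $\hbar^n\del_{i_1}\cdots\del_{i_m}$ occurs in only finitely many members. The left ideal it generates consists of all its left combinations, possibly infinite. A left ideal $\mc I$ is a \emph{partial super Airy ideal} if $[\mc I,\mc I]\subseteq\hbar^2\mc I$ and it has a bounded collection of homogeneous generators
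\begin{equation}\label{eq:normal}
\mc H_i=\hbar\del_i+\hbar\,p_i(q)+O(\hbar^2),\qquad i\text{ polar}.
\end{equation}

The ideal $\mc I_{\mathrm{STR}}$ of \cite[Theorem~4.10]{AKOO25} is generated by the modes $J_{2j},\Gamma_{2j-1}$ of $\mc J_0$, for $j\ge1$, and by operators $\tilde G_m,\tilde L_m$, for $m>-s$. The latter are obtained from \eqref{eq:GL} by subtracting the same sums taken over even $k$ and odd $l$.

\subsection{Partition functions}

\begin{theorem}\label{thm:Airy}
\leavevmode
\begin{enumerate}
\item For a family with all $\hat\omega_{g,n}\in\mc A$, put $F=\sum\hbar^{2g-2+n}\hat\omega_{g,n}$. Then $\mc I_{\mathrm{STR}}\,e^F=0$ if and only if the family solves the super loop equations.
\item If the blobs are polynomials in the zero modes, the solution of Theorem~\ref{thm:main} has all $\hat\omega_{g,n}\in\mc A$. Hence there is exactly one partition function $e^F$ with a prescribed restriction to the zero modes, and \eqref{eq:closed} computes it.
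\item $\mc I_{\mathrm{STR}}$ is a partial super Airy ideal, after the zero mode coordinates are shifted by finite linear combinations of the polar ones with coefficients in $\nil$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $J_0=0$ and $\Gamma_{-1}^2=0$. So for $m\ge-2$, every non-zero term of $\tilde G_m-G_m$ or $\tilde L_m-L_m$ contains a factor $J_{2j}$ or $\Gamma_{2j-1}$ with $j\geq1$, which can be placed on the right. Thus $\mc I_{\mathrm{STR}}$ is generated by the constraints of $\mc J_0$.

(1) The current of the family restricts to $\mc J_0+\hbar\,\delta(F)=e^{-F}\mc J_0e^F$. So $\mc I_{\mathrm{STR}}$ annihilates $e^F$ exactly when the constraints of the family annihilate $1$. By \eqref{eq:Xhat} and \eqref{eq:expand} this means that $X(\bz)$ is holomorphic, and Lemma~\ref{lem:defect} applies.

(2) By induction, the Laurent coefficients of $X^{\mathrm{low}}_{g,n}$ lie in $\mc A$. The span of the $\zeta_i$ contains the image of $P$, so $U$ and $\Theta$ preserve it. Hence \eqref{eq:closed} lies in $\mc A$. On $\mc A$, taking blobs amounts to setting the polar variables to zero.

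(3) Form $\mc X$ from $\mc J_0$, and define $\mc H_i$ by $UP\mc X(\bz)=\sum_{i\text{ polar}}\zeta_i(\bz)\mc H_i$. The coefficient of any $\hbar^n\del_{i_1}\cdots\del_{i_m}$ in $\mc X(\bz)$ has a pole of finite order, and its Laurent coefficients are polynomials in $q$. So the constraints and the $\mc H_i$ are bounded collections. They generate the same ideal, since $U$ is invertible and the constraints can be read off from $P\mc X$. For constraints $K,K'$ and homogeneous $b,b'\in\mc W$,
\[
[bK,b'K']=b[K,b']K'\pm bb'[K,K']\pm[b,b'K']K .
\]
Together with $[\mc W,\mc W]\subseteq\hbar^2\mc W$ and Lemma~\ref{lem:brackets}, this gives $[\mc I_{\mathrm{STR}},\mc I_{\mathrm{STR}}]\subseteq\hbar^2\mc I_{\mathrm{STR}}$.

By \eqref{eq:expand}, \eqref{eq:Theta} and $PX_{0,0}=0$,
\[
UP\mc X=\hbar\sum_i\big((1-\Theta)\zeta_i\big)\del_i+\hbar\,UPX_{0,1}+O(\hbar^2),
\]
and $X_{0,1}$ is linear in $q$. For polar $i$ we have $(1-\Theta)\zeta_i=\zeta_i$. For a zero mode $j$, the form $(1-\Theta)\zeta_j=-UPN\zeta_j$ is a finite sum $\sum_{i\text{ polar}}\zeta_ic_{ij}$ with $c_{ij}\in\nil$. So the derivative in $\mc H_i$ at order $\hbar$ is $\del_i+\sum_jc_{ij}\del_j$. Replacing each zero mode coordinate $q^j$ by $q^j-\sum_iq^ic_{ij}$ gives \eqref{eq:normal}.
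\end{proof}

\begin{remark}
The shift in (3) is not made explicit in \cite{AKOO25}. It is needed for the literal form \eqref{eq:normal} whenever $N\zeta_j$ has a pole for some zero mode $j$, as in the example below. It changes neither the ideal nor the blobs.
\end{remark}

\section{The super Airy curve}\label{sec:example}

Take one disc, $\B=\BR$, vanishing blobs, and odd parameters $\tau_0,\tau_1$. In our notation, the curve of \cite[Section~7.1]{AKOO25} at $\gamma=1$ has
\[
Y=z^3+\frac{\tau_0\tau_1}{2z},\qquad\Lambda=\tau_0+\frac{\tau_1z^2}2,\qquad\rho=z^3 .
\]
The normalisation $x=z^2/2$ used there does not affect \eqref{eq:loop}. For $k$ odd and $l$ even, \eqref{eq:N} reads
\begin{align*}
N\xi_k&=-\eta_{k-3}\tau_0-\tfrac12\eta_{k-1}\tau_1-\tfrac12\xi_{k-4}\tau_0\tau_1,\\
N\eta_l&=\tfrac l2\,\xi_{l-3}\tau_0+\tfrac{l-2}4\,\xi_{l-1}\tau_1-\tfrac12\eta_{l-4}\tau_0\tau_1 .
\end{align*}
At level $1$ we have $X^{\mathrm{low}}_{0,1}=(1-N_0)\B$. Writing $e\otimes e'$ for $e(\bz_0)e'(\bz_1)$, we find
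\begin{align*}
S_0=\big(P_0N_0+(P_0N_0)^2\big)\B={}&-(\xi_{-1}\otimes\eta_{-2}+\eta_{-2}\otimes\xi_{-1})\tau_0+\tfrac14(\xi_{-1}\otimes\eta_0)\tau_1\\
&-\tfrac32(\xi_{-1}\otimes\xi_{-3}+\xi_{-3}\otimes\xi_{-1})\tau_0\tau_1 .
\end{align*}
The other term of \eqref{eq:closed} is $\Theta_0S_1=\frac14(\eta_0\otimes\xi_{-1})\tau_1$, which makes the sum symmetric. The resulting $\omega_{0,2}=\B+S_0+\Theta_0S_1$ agrees with the one in \cite[Section~7.1]{AKOO25}.\footnote{At level $2$, formula \eqref{eq:closed} gives $\omega_{1,1}\equiv-[dz]/(4z^4)$ modulo $\nil$, which is twice the value printed there. Our value is forced by $\mc C^\sigma(\BR)=-\frac12[d\theta]^3\theta$, on which the two articles agree.}

\end{document}
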